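\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\PGL{\operatorname{PGL}}
\def\Isom{\operatorname{Isom}}
\def\SB{\operatorname{SB}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\id{\operatorname{id}}
\def\one{\mathbf{1}}

\title{Frobenius twists of pentagons and the torus $T_{30}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rationality problem for the cyclotomic torus $T_{30}$, the first case not covered by Klyachko's theorem. We show that, on plane polygons with an odd number of vertices taken up to diagonal transformations, the Cremona inversion is birationally conjugate to projective duality. Twisting by Frobenius, we deduce that in characteristic different from $2$ the torus $T_{30}$ is birational to the Severi--Brauer threefold of an explicit biquaternion division algebra over a rational function field in five variables.

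There are two applications. We construct a conic bundle over $T_{30}$ with rational total space, and we transfer both results to a twist of the moduli space of marked del Pezzo surfaces of degree one. We do not decide whether $T_{30}$ is rational.

\vskip .3cm
\noindent{\it Key words:} Frobenius twist; Algebraic torus; Rationality; Self-polar pentagon; Severi--Brauer variety
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A cyclic extension $L/k$ of degree $n$ determines a $k$-torus $T_n$ with character lattice $\Z[\zeta_n]$. Over a finite field $\mathbb{F}_q$, its rational points form the subgroup of order $\Phi_n(q)$ of $\mathbb{F}_{q^n}^*$. Voskresenskii conjectured that $T_n$ is rational, and the conjecture became the basis of torus-based cryptography \cite{V,RS}. Klyachko \cite{Kl} proved it when $n$ has at most two prime factors, see also \cite{FG}. The first remaining case is the eight-dimensional torus $T_{30}$, which is singled out in Kunyavskii's survey \cite{Ku}. The best published result on it that we know is that $T_{30}\times\A^2$ is rational \cite{vD}.

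Our main technique is to write $T_{6p}$, for a prime $p\geq5$, as a Frobenius twist of a space of plane $p$-gons, and then to change the twisting automorphism within its birational conjugacy class. The part of order two of this automorphism is the Cremona inversion, which commutes with very few projective transformations. We show in Theorem~\ref{thm:dihedral} that it is conjugate to the duality of polygons, which normalizes the whole action of $\PGL_3$.

For $p=5$, the duality is induced by the polarity of a conic attached to the pentagon. This separates the twist of order $5$ from the twist of order $6$. We obtain in Theorem~\ref{thm:main} that, in characteristic different from $2$,
\[
k(T_{30})\cong k(t_1,\dots,t_5)\big(\SB(Q_1\otimes Q_2)\big),
\]
where $Q_1$ and $Q_2$ are explicit quaternion algebras and $Q_1\otimes Q_2$ is a division algebra.

As an application, we show in Theorem~\ref{thm:conic} that there is a conic bundle over $T_{30}$ whose total space is rational. The fibres thus have dimension one, instead of two as in \cite{vD}. As another application, Proposition~\ref{pp:Coble} identifies $T_{30}$ with the twist of Coble's moduli space of eight points in the plane by an element of type $A_4+A_2+A_1$ in $W(E_8)$.

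These results fall short of settling the problem. Neither of our two fibrations has a rational section, and we prove neither that $T_{30}$ or $T_{30}\times\A^1$ is rational, nor that it is irrational.

We should mention that Theorem~\ref{thm:dihedral} for triangles is the commutative case of Kontsevich's periodicity conjecture, which was proved over arbitrary rings by Iyudu--Shkarin \cite{IS}. The self-duality of pentagons is classical. It goes back to Gauss's pentagramma mirificum and to Clebsch, and a modern account is in \cite{FT}. We include the short proof.

\subsection*{Notations and conventions}
Throughout, $L/k$ is a cyclic extension of degree $n$ and $F$ is a generator of its Galois group, which we call the Frobenius. From Section~\ref{sec:pentagons} on, $n=30$ and the characteristic of $k$ is not $2$. Quotients and fibrations are considered up to birational equivalence.
\begin{itemize}
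\item $E_d$: the subfield of $L$ of degree $d$ over $k$.
\item $T=\Gm^3/\Gm$: the diagonal torus of $\PGL_3$, also viewed as an open subset of $\PP^2$.
\item $P_N=T^{\Z/N}/T$: the torus of $N$-gons up to diagonal transformations.
\item $X^\gamma$: the twist of a variety $X$ by an automorphism $\gamma$.
\item $\SB(Q)$: the Severi--Brauer variety of a central simple algebra $Q$.
\end{itemize}

\section{Preliminaries}

\subsection{Frobenius twists}
Let $X$ be a geometrically integral $k$-variety and let $\gamma$ be a birational automorphism of $X$ with $\gamma^n=\id$.

\begin{definition}
The \emph{twist} $X^\gamma$ is the $k$-variety, defined up to birational equivalence, whose function field is the fixed field of $F\otimes\gamma^*$ in $L\otimes_kk(X)$.
\end{definition}

By Galois descent, $X^\gamma$ becomes birational to $X$ over $L$. Twisting is compatible with products and with equivariant dominant rational maps. Birationally conjugate automorphisms give birational twists.

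\subsection{Cyclotomic tori}
Write a point of $P_N$ as $x=(x_a)_{a\in\Z/N}$ with $x_a\in T$. There are three commuting automorphisms of $P_N$:
\begin{itemize}
\item the inversion $\iota$, given by $(\iota x)_a=x_a^{-1}$;
\item the cyclic permutation $\rho$ of the three coordinates of $\PP^2$;
\item the shift $\sigma$, given by $(\sigma x)_a=x_{a+1}$.
\end{itemize}

\begin{lemma}\label{lem:torus}
If $n=6p$ with $p\geq5$ prime, then $T_{6p}\cong P_p^{\iota\rho\sigma}$.
\end{lemma}
\begin{proof}
The character lattice of $P_p$ is the tensor product of the augmentation ideals of $\Z[\Z/3]$ and $\Z[\Z/p]$. It is therefore isomorphic to $\Z[\zeta_3]\otimes\Z[\zeta_p]=\Z[\zeta_{6p}]$. The automorphism $\iota\rho\sigma$ acts as $-\zeta_3\zeta_p$, which is a primitive root of unity of order $6p$. Any two such roots are exchanged by an automorphism of the ring.
\end{proof}

\subsection{Conics and quintic del Pezzo surfaces}
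Let $K_1,K_2$ be smooth conics over a field, with quaternion algebras $Q_1,Q_2$. Over a splitting field we have $K_i=\PP(V_i)$, and $\Isom(K_1,K_2)$ is the open set of invertible elements in $\PP(V_1^*\otimes V_2)$. Since $Q_1^{op}\cong Q_1$, descent gives an open embedding
\begin{equation}\label{eq:isom}
\Isom(K_1,K_2)\subset\SB(Q_1\otimes Q_2).
\end{equation}
An isomorphism between smooth plane conics extends uniquely to the ambient planes, since the embeddings are anticanonical.

We also use the following standard results.
\begin{itemize}
\item A smooth del Pezzo surface of degree five over any field is rational (Enriques, Swinnerton-Dyer \cite{SD}).
\item Over a field of characteristic not $2$, the algebra $(a,b)\otimes(c,d)$ is a division algebra if and only if the form $\langle a,b,-ab,-c,-d,cd\rangle$ is anisotropic (Albert, see \cite[Chapter~III]{La}).
\item The Brauer classes that are split by the function field of $\SB(Q)$ are the multiples of $[Q]$ (Amitsur, see \cite[Theorem~5.4.1]{GS}).
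\end{itemize}

\section{Inversion and duality of polygons}
In this section, $N\geq3$ is odd and the characteristic is arbitrary. Fix $m$ with $2m\equiv1\pmod N$. The \emph{dual} of a general polygon $x\in(\PP^2)^{\Z/N}$ is the polygon of its sides, indexed by
\begin{equation}\label{eq:delta}
(\delta x)_a=x_{a-m}\times x_{a+m},
\end{equation}
where $\times$ is the cross product. Since
\[
(\delta^2x)_a=(x_{a-1}\times x_a)\times(x_a\times x_{a+1})=x_a
\]
in $\PP^2$, the map $\delta$ is a birational involution. It satisfies $\delta(gx)=(g^{t})^{-1}\delta(x)$ for $g\in\PGL_3$. Hence it descends to $P_N$, where it commutes with $\rho$ and $\sigma$.

\begin{theorem}\label{thm:dihedral}
The birational automorphism $R=\delta\iota$ of $P_N$ satisfies $R^N=\id$. Moreover,
\[
R^m(\iota\rho\sigma)R^{-m}=\delta\rho\sigma.
\]
\end{theorem}
\begin{proof}
Let $v,w\in\Gm^3$ and let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. Then
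\[
(v^{-1}\times w^{-1})_i=\frac{1}{v_jw_l}-\frac{1}{v_lw_j}
=-\frac{(v\times w)_i\,v_iw_i}{v_1v_2v_3\,w_1w_2w_3}.
\]
Thus $v^{-1}\times w^{-1}=(v\times w)\,v\,w$ in the group $T$.

Write the group law of $P_N$ additively, and set $s=\sigma^m$ and $\kappa=s+s^{-1}$. The last identity says that $R(x)=\delta(x)+\kappa x$. On the other hand, $R^{-1}(x)=\iota\delta(x)=-\delta(x)$. Therefore $R(x)+R^{-1}(x)=\kappa x$. Replacing $x$ by $R^j(x)$, we get the linear recurrence
\[
R^{j+1}(x)+R^{j-1}(x)=\kappa R^j(x).
\]
Put $U_0=0$ and $U_j=\sum_{i=0}^{j-1}s^{j-1-2i}$, so that $U_{j+1}+U_{j-1}=\kappa U_j$. By induction,
\[
R^j(x)=U_jR(x)-U_{j-1}x\qquad(j\geq1).
\]
As $N$ is odd, the exponents in $U_N$ run over all residues modulo $N$, and those in $U_{N-1}$ run over all non-zero residues. The sum of all powers of $s$ sends a polygon to a constant polygon, so it vanishes on $P_N$. Hence $U_N=0$ and $U_{N-1}=-1$, which gives $R^N=\id$.

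Finally, $\iota R\iota=R^{-1}$ implies $R^m\iota R^{-m}=R^{2m}\iota=R\iota=\delta$. The last claim follows because $R$ commutes with $\rho$ and $\sigma$.
\end{proof}

Together with Lemma~\ref{lem:torus}, this gives the following.

\begin{corollary}\label{cor:twist}
For every prime $p\geq5$, the torus $T_{6p}$ is birational to $P_p^{\delta\rho\sigma}$.
\end{corollary}

\section{Pentagons and their conics}\label{sec:pentagons}
From now on $N=5$, $P=P_5$ and $\gamma=\delta\rho\sigma$. Formula \eqref{eq:delta} reads $(\delta x)_a=x_{a+2}\times x_{a+3}$. In this section, we describe $P$ in terms of two conic bundles, equivariantly with respect to $\gamma$.

\subsection{The polarity of a pentagon}
Let $\mathcal{U}\subset(\PP^2)^{\Z/5}$ be the open set of pentagons with no three collinear vertices.

\begin{lemma}\label{lem:polar}
For $x\in\mathcal{U}$, there is a non-zero symmetric matrix $q=q(x)$, unique up to a scalar, such that
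\begin{equation}\label{eq:polar}
x_a^t\,q\,x_{a+2}=0\qquad(a\in\Z/5).
\end{equation}
It is invertible, and we have $\delta x=qx$ and $q(\delta x)=q^{-1}$.
\end{lemma}
\begin{proof}
There are five linear conditions on a space of dimension six, so a non-zero solution $q$ exists. The vector $qx_a$ is orthogonal to $x_{a+2}$ and $x_{a+3}$, hence it is a multiple of the side $(\delta x)_a$.

If $q$ had rank one, its kernel would contain at most two vertices, so three sides would coincide. If $q$ had rank two, its kernel would be a point, and at least four sides would pass through this point. Three consecutive sides would then be concurrent. Both are impossible on $\mathcal{U}$.

Thus every non-zero solution is invertible and sends $x$ to $\delta x$. A projective transformation is determined by the images of four points in general position, so $q$ is unique. The last formula follows from $(qx_a)^tq^{-1}(qx_{a+2})=0$.
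\end{proof}

Consider the conic bundle
\[
\widetilde{Y}=\{(x,y)\in\mathcal{U}\times\PP^2\mid y^tq(x)y=0\}
\]
over $\mathcal{U}$, with its diagonal action of $\PGL_3$. Our three automorphisms lift to commuting automorphisms of $\widetilde{Y}$ by
\begin{equation}\label{eq:lift}
\delta(x,y)=(q(x)x,q(x)y),\quad\rho(x,y)=(\rho x,\rho y),\quad\sigma(x,y)=(\sigma x,y).
\end{equation}
They normalize the actions of $\PGL_3$ and of $T$.

Let $\mathcal{Q}$ be the space of smooth conics in $\PP^2$. An element $t\in T$ acts on pairs $(q,y)$ by $t(q,y)=(t^{-1}qt^{-1},ty)$. We obtain three $\gamma$-equivariant conic bundles
\begin{align*}
Y=\widetilde{Y}/T&\longrightarrow P,\\
Y_B=\widetilde{Y}/\PGL_3&\longrightarrow B=\mathcal{U}/\PGL_3,\\
Y_C=\{(q,y)\mid y^tqy=0\}/T&\longrightarrow C=\mathcal{Q}/T.
\end{align*}
By \eqref{eq:lift}, $\delta$ and $\rho$ move each pair $(x,y)$ by a projective transformation, so they act trivially on $Y_B$. Since $q(\sigma x)=q(x)$, the shift $\sigma$ acts trivially on $Y_C$.

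\subsection{The first conic bundle}

\begin{lemma}\label{lem:B}
We have $k(B)=k(\alpha,\beta)$, and the generic fibre of $Y_B\to B$ is the conic $\alpha y_1^2+\beta y_2^2+y_3^2=0$. The surface $B^\gamma$ is rational.
\end{lemma}
\begin{proof}
The four points
\[
x_0=(1:0:0),\quad x_2=(0:1:0),\quad x_3=(0:1:1),\quad x_4=(1:0:1)
\]
form a projective frame. So a general pentagon is equivalent, by a unique element of $\PGL_3$, to a unique pentagon with these vertices and $x_1=(\alpha^{-1}:\beta^{-1}:-1)$. For this pentagon, $q=\diag(\alpha,\beta,1)$ satisfies \eqref{eq:polar}.

The five vertices of a pentagon in $\mathcal{U}$ lie on a unique smooth conic. This identifies $B$ with $M_{0,5}$, compatibly with permutations of the vertices. Hence $B^\gamma=B^\sigma$ is birational to a twisted form of the quintic del Pezzo surface $\overline{M}_{0,5}$, and so it is rational.
\end{proof}

\subsection{The second conic bundle}
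Let $\one$ denote a vector with all entries equal to $1$. The next lemma shows that $Y_C$ has a hidden symmetry in five letters.

\begin{lemma}\label{lem:C}
The bundle $Y_C\to C$ is birational to
\begin{equation}\label{eq:YC}
\Big\{(u,z)\in\PP(k^5)\times\PP(k^5/k\one)\ \Big|\ \sum_iu_i=\sum_iu_iz_i=\sum_iu_iz_i^2=0\Big\},
\end{equation}
projected to $u$. On the coordinates of $u$ and $z$, the automorphism $\rho$ acts as a $3$-cycle on $\{1,2,3\}$ and $\delta$ acts as the transposition $(45)$.
\end{lemma}
\begin{proof}
Let $q$ be a general symmetric matrix. Taking $t=\diag(q_{23},q_{13},q_{12})$, the off-diagonal entries of $tqt$ are all equal, and $t$ is the only element of $T$ with this property. So, up to a scalar, the $T$-orbit of $q$ contains a unique matrix
\[
q_u=D^{-1}+u_4^{-1}\one\one^t,\qquad D=\diag(u_1,u_2,u_3),
\]
where $(u_1:u_2:u_3:u_4)\in\PP^3$. Put $u_5=-(u_1+u_2+u_3+u_4)$. For $y\in\PP^2$, put
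\[
z_i=y_i/u_i\quad(i\leq3),\qquad z_4=-(y_1+y_2+y_3)/u_4,\qquad z_5=0.
\]
Then $\sum u_iz_i=0$ and $y^tq_uy=\sum u_iz_i^2$. The equations in \eqref{eq:YC} are unchanged when a multiple of $\one$ is added to $z$. This proves the first claim, and the action of $\rho$ is clear.

Let $u'$ be obtained from $u$ by exchanging $u_4$ and $u_5$. A direct multiplication gives
\[
q_u^{-1}=D+u_5^{-1}D\one\one^tD=Dq_{u'}D.
\]
Hence $\delta(q_u,y)=(q_u^{-1},q_uy)$ is $T$-equivalent to $(q_{u'},Dq_uy)$. Since $(q_uy)_i=z_i-z_4$, the new coordinates are $z_i'=z_i-z_4$ for $i\leq3$, $z'_4=-z_4$ and $z'_5=0$. Modulo $\one$, this is $(z_1,z_2,z_3,z_5,z_4)$.
\end{proof}

The twist of the algebra $k^5$ by the permutation $(123)(45)$ is $E=E_3\times E_2$. So we have the following immediate consequence.

\begin{corollary}\label{cor:C}
We have $C^\gamma=\{u\in\PP(E)\mid\Tr u=0\}\cong\PP^3$, and the fibre of $Y_C^\gamma$ over $u$ is the conic
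\begin{equation}\label{eq:K2}
\{z\in\PP(E/k)\mid\Tr(uz)=\Tr(uz^2)=0\}.
\end{equation}
\end{corollary}

\subsection{Gluing the two bundles}
By construction, $Y\to P$ is the pull-back both of $Y_B\to B$ and of $Y_C\to C$. Thus a general point of $P$ gives a point $b\in B$, a point $c\in C$, and an isomorphism between the conics over $b$ and $c$.

\begin{proposition}\label{pp:isom}
The resulting map $P\dashrightarrow\Isom_{B\times C}(Y_B,Y_C)$ is birational and $\gamma$-equivariant.
\end{proposition}
\begin{proof}
It is equivariant because the two maps $Y\dashrightarrow Y_B$ and $Y\dashrightarrow Y_C$ are.

To invert it, represent $b$ by the pentagon $x(b)$ of Lemma~\ref{lem:B} and $c$ by the matrix $q_u$ of Lemma~\ref{lem:C}. An isomorphism between the two conics extends to a unique $g\in\PGL_3$, and we send it to the class of $g\,x(b)$. Conversely, for a general pentagon $x$ there is a unique $t\in T$ such that $q(tx)$ has the form $q_u$, and then a unique $g$ with $tx=g\,x(b)$. The two constructions are inverse to each other.
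\end{proof}

\section{The torus $T_{30}$ as a Severi--Brauer bundle}
Let $K_1$ and $K_2$ be the generic fibres of $Y_B^\gamma\to B^\gamma$ and $Y_C^\gamma\to C^\gamma$. Thus $K_1$ is the polarity conic of the generic pentagon whose vertices are conjugate under $E_5$, and $K_2$ is the conic \eqref{eq:K2}. Denote by $Q_1$ and $Q_2$ their quaternion algebras, extended to $\mathcal{K}=k(B^\gamma\times C^\gamma)$.

We have the following main theorem.

\begin{theorem}\label{thm:main}
The field $\mathcal{K}$ is purely transcendental of degree five over $k$, and
\[
k(T_{30})\cong\mathcal{K}\big(\SB(Q_1\otimes Q_2)\big).
\]
The algebra $Q_1\otimes Q_2$ is a division algebra, and it remains one over $\bar{k}(B\times C)$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:B} and Corollary~\ref{cor:C}. By Corollary~\ref{cor:twist}, $T_{30}$ is birational to $P^\gamma$. Twisting the map in Proposition~\ref{pp:isom}, we see that the generic fibre of $P^\gamma\dashrightarrow B^\gamma\times C^\gamma$ is birational to $\Isom(K_1,K_2)$. Now \eqref{eq:isom} gives the second claim.

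For the last claim we work over $\bar{k}$, where the twist disappears. By Lemma~\ref{lem:B}, $Q_1=(-\alpha,-\beta)$.

To compute $Q_2$, put $S_j=u_1+\dots+u_j$ and $r_j=S_{j+1}/S_j$, so that $\bar{k}(C)=\bar{k}(r_1,r_2,r_3)$. For $j=1,2,3$, let $w_j$ be the vector whose first $j$ coordinates equal $1/S_j$, whose next coordinate is $-1/u_{j+1}$, and whose other coordinates vanish. Each $w_j$ satisfies $\sum u_iz_i=0$. For $j<l$, the vector $w_l$ is constant on the support of $w_j$. So these vectors are pairwise orthogonal for the form $\sum u_iz_i^2$, and its values on them are
\[
\frac{1}{S_j}+\frac{1}{u_{j+1}}=\frac{r_j}{S_j(r_j-1)}.
\]
Dividing by the value on $w_2$ and discarding squares, we get $Q_2=(-f,-g)$ with
\[
f=\frac{r_2-1}{r_2(r_1-1)},\qquad g=\frac{r_3(r_2-1)}{r_3-1}.
\]
Note that $\bar{k}(C)=\bar{k}(f,g,r_2)$.

Hence $\bar{k}(B\times C)=\bar{k}(t_1,\dots,t_5)$ with $Q_1\otimes Q_2=(t_1,t_2)\otimes(t_3,t_4)$. The entries of the Albert form
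\[
\langle t_1,t_2,-t_1t_2,-t_3,-t_4,t_3t_4\rangle
\]
are monomials whose exponents are distinct modulo $2$. For polynomials that are not all zero, the leading terms in a value of this form therefore cannot cancel. So the form is anisotropic, and the algebra is a division algebra.
\end{proof}

\begin{remark}
By the last claim, every rational multisection of $T_{30}\dashrightarrow B^\gamma\times C^\gamma$ has degree divisible by $4$. In particular, the rationality of the base does not by itself imply that of $T_{30}$.
\end{remark}

\section{A rational conic bundle over $T_{30}$}
In this section, we show that the equations \eqref{eq:polar} become linear once a point of the conic is chosen.

\begin{theorem}\label{thm:conic}
The nine-dimensional variety $Y^\gamma$ is rational over $k$. It is a conic bundle over $T_{30}$ with no rational section.
\end{theorem}
\begin{proof}
First, $Y_C^\gamma$ is rational. Indeed, project it to $z\in\PP(E/k)\cong\PP^3$. For general $z$, the equations $\Tr u=\Tr(uz)=\Tr(uz^2)=0$ are three independent linear conditions on $u\in\PP(E)$, by the Vandermonde determinant. So the generic fibre is a projective line.

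Next, for a smooth conic $K$, let $W(K)$ be the variety of pentagons in the plane of $K$ which have no three collinear vertices and satisfy \eqref{eq:polar} for the equation of $K$. It is a torsor over $B$ under the connected group $\operatorname{Aut}K$, and so it is geometrically irreducible of dimension five.

The generic fibre of $P\dashrightarrow C$ is $W(K)$, where $K$ is the generic fibre of $Y_C$. By \eqref{eq:lift}, $\delta$ and $\rho$ act on it through their action on $K$, while $\sigma$ shifts the vertices. As $L=E_6\otimes_kE_5$, the generic fibre of $P^\gamma\dashrightarrow C^\gamma$ is the twist of $W(K_2)$ by the shift, along $E_5$. Since $Y=P\times_CY_C$, it remains to show that this twist is rational over $\mathcal{F}=k(Y_C^\gamma)$.

The conic $K_2$ has a point over $\mathcal{F}$. We may therefore choose affine coordinates $(c,d)$ in its plane in which it is $d=c^2$. Its polar form is $d+d'-2cc'$. The variety $W(K_2)$ is stable under $\operatorname{Aut}K_2$, so its general point has all five vertices in this chart. Thus the twist is birational to the variety of pairs $c,d\in\mathcal{F}\otimes_kE_5$ such that
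\[
d+\tau(d)=2c\,\tau(c),\qquad\tau=F^2|_{E_5}.
\]
Since $(1+\tau)(1-\tau+\tau^2-\tau^3+\tau^4)=2$, this equation determines $d$ as a polynomial function of $c$. Hence the twist is birational to $\A^5_{\mathcal{F}}$, and $Y^\gamma$ is rational.

Finally, the generic fibre of $Y^\gamma\to P^\gamma$ is the base change of $K_2$. By Theorem~\ref{thm:main} and Amitsur's theorem, the only non-zero Brauer class of $\mathcal{K}$ that splits over $k(T_{30})$ is $[Q_1\otimes Q_2]$. Neither $Q_1$ nor $Q_2$ is split over $\mathcal{K}$, because their product is a division algebra. So $Q_2$ does not split over $k(T_{30})$, and there is no rational section.
\end{proof}

\begin{remark}
A smooth conic over $\mathbb{F}_q$ has $q+1$ rational points. So Theorem~\ref{thm:conic} gives a map from an open subset of $\A^9$ onto an open subset of $T_{30}$, all of whose fibres are open subsets of such conics.
\end{remark}

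\section{Del Pezzo surfaces of degree one}
In this section, we restate our results in terms of Coble's representation. Let $\mathcal{M}=(\PP^2)^8/\PGL_3$. Blowing up the eight points identifies $\mathcal{M}$ birationally with the moduli space of marked del Pezzo surfaces of degree one.

Write $h,e_1,\dots,e_8$ for the standard basis of the Picard lattice. The Weyl group $W(E_8)$ acts birationally on $\mathcal{M}$ by changing the marking \cite{DO}. The reflection in $e_i-e_j$ exchanges two points. The reflection in $h-e_1-e_2-e_3$ is the quadratic transformation centred at the first three points.

\begin{proposition}\label{pp:Coble}
Let $w\in W(E_8)$ be the product of the reflection in $h-e_1-e_2-e_3$ with the permutation $(123)(45678)$. It is an element of type $A_4+A_2+A_1$, and $T_{30}$ is birational to $\mathcal{M}^w$.
\end{proposition}
\begin{proof}
The three factors of $w$ are Coxeter elements of pairwise orthogonal root subsystems of types $A_1$, $A_2$ and $A_4$.

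Put the first three points at the coordinate points of $\PP^2$. Their stabilizer is $T$, and the other five points lie in $T$ in general. Thus $\mathcal{M}$ is birational to $P$. The quadratic transformation becomes $\iota$, the $3$-cycle becomes $\rho^{\pm1}$, and the $5$-cycle becomes $\sigma^{\pm1}$. The proof of Lemma~\ref{lem:torus} applies for every choice of signs.
\end{proof}

Combining this with Theorems~\ref{thm:main} and \ref{thm:conic}, we get the following.

\begin{corollary}
The twisted moduli space $\mathcal{M}^w$ is birational to a Severi--Brauer threefold bundle of index four over $\PP^5$, and it is the base of a conic bundle with rational total space. It is rational if and only if Voskresenskii's conjecture holds for $T_{30}$.
\end{corollary}

\end{document}
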